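\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\eps{\epsilon}
\def\pol{\varepsilon}
\def\NeqFour{{{\cal N}=4}}
\def\NeqEight{{{\cal N}=8}}
\def\K{{\cal K}}
\def\eqn#1{eq.~(\ref{#1})}
\def\sect#1{section~\ref{#1}}
\newcommand{\ab}[2]{\langle #1\,#2\rangle}
\newcommand{\sq}[2]{[#1\,#2]}

\begin{document}

\title{Ultraviolet Behavior of Supergravity Cuts\\ to All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the multiparticle unitarity cuts of $\NeqEight$
supergravity behave when all loop momenta are shifted to infinity.
Under a chiral shift with parameter $z$, the $(L+1)$-particle cut of an
$L$-loop graviton amplitude with $n_+$ positive helicities scales
exactly as $z^{n_+-7}$, for every $L\ge2$, multiplicity and channel.
At four points this proves a cancellation previously observed through
seven loops. The loop momenta need not be four dimensional, and a
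similar bound holds for generalized cuts. We also obtain the all-loop
four-point scaling for mutually orthogonal shift vectors in ten
dimensions, $z^{-4}$, and for generic shift vectors, $z^{-8}$. In the
last case the leading coefficient factorizes into a squared tree
amplitude and soft factors. All these cancellations follow from
ordinary supersymmetry and tree-level factorization.
\end{abstract}

\section{Introduction}

It is still unknown whether a point-like theory of gravity in four
dimensions can be ultraviolet finite to all orders. For the best
candidate, $\NeqEight$ supergravity~\cite{CJS}, the first undecided
order is seven loops, where the amplitude is out of reach. Unitarity
cuts, however, are products of tree amplitudes and can be studied at any
order. In this paper we determine their behavior at large loop momentum.

Bern, Carrasco and Johansson~\cite{Lecture} reviewed two kinds of
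evidence for unexpected cancellations in this theory. One is the
complete three-loop four-point amplitude~\cite{ThreeLoop}. The other
applies at all loop orders, but only to contributions that can be
detected by isolating a one-loop subamplitude~\cite{BDR}. They related
these cancellations to the behavior of tree amplitudes under large
complex shifts, and left their interpretation as an open problem. The
four- and five-loop amplitudes have since been
computed~\cite{FourLoop,FiveLoop}. The five-loop divergence in $D=24/5$
agrees with the power counting of a $D^8R^4$ counterterm, which the known
symmetries allow at seven loops in four dimensions~\cite{BG,E7}.

The work closest to ours is that of Herrmann and Trnka~\cite{HT} and of
Edison, Herrmann, Parra-Martinez and Trnka~\cite{EHPT}. These authors cut
$L+1$ lines of the $L$-loop four-point amplitude and shift all of them,
$l_j\to l_j+zq_j$. For mutually orthogonal $q_j$, ref.~\cite{EHPT} finds a
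falloff $z^{-4}$ in general dimension through four loops. For chiral
shifts in four dimensions it finds a further cancellation, through seven
loops. This has been taken as a hint that the seven-loop divergence may
be absent~\cite{Review}. Lemmon and Trnka~\cite{LT} have analyzed the
individual graviton trees under such shifts. To our knowledge, the
scaling of the supergravity cut has not been derived for general $L$.

Here we derive it, and extend it to all multiplicities and to
generalized cuts. For an amplitude with $n_+\ge2$ positive-helicity and
$n_-\ge2$ negative-helicity gravitons, the $(L+1)$-particle cut in any
channel behaves under a chiral shift as
\begin{equation}
C\sim z^{\,n_+-7}\qquad (L\ge2)\,.
\label{Main}
\end{equation}
At four points we treat all three types of shift defined in
\sect{CutSection}, and find
\begin{equation}
C\sim
\begin{cases}
z^{-4} & \text{orthogonal shifts in ten dimensions, } L\ge2\,,\\
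z^{-5} & \text{chiral shifts, } L\ge 2\,,\\
z^{-8} & \text{wide-angle shifts, } L\ge3\,.
\end{cases}
\label{MainFour}
\end{equation}
The notation $C\sim z^p$ means that $C=O(z^p)$ and that the coefficient of
$z^p$ does not vanish identically. For wide-angle shifts this
coefficient is given in closed form in \eqn{Factorization}.

These are statements about cut integrands. We do not perform the loop
integrations, and we do not decide whether the seven-loop amplitude
diverges.

\section{Quantum gravity at large loop momentum}
\label{CutSection}

\subsection{Generalized cuts}

A generalized cut~\cite{Unitarity} of an $n$-point amplitude, $n\ge4$, is a
product of $V$ tree amplitudes joined by on-shell lines $l_j$,
\begin{equation}
C=\sum_{\rm states}M_{(1)}M_{(2)}\cdots M_{(V)}\,.
\end{equation}
We drop couplings and use complex momenta. The external momenta $k_i$
are generic. For a set $I$ of external legs we write
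$k_I=\sum_{i\in I}k_i$ and $s_I=k_I^2$. We assume that each cut line joins
two different trees, that each tree has at least two cut lines, and that
no uncut propagator is identically on shell. The set of external legs of
a given tree is denoted by $E$. The {\it multiparticle cut} is the case of
two trees, $M_L$ and $M_R$, joined by $m=L+1$ lines.

We regard $\NeqEight$ supergravity as the dimensional reduction of type
IIA supergravity. Unless stated otherwise, the cut momenta may have
components in all ten dimensions.

\subsection{Directions to infinity}

The shifts we consider are
\begin{equation}
l_j(z)=l_j+z\,q_j\,,\qquad q_j^2=q_j\cdot l_j=0\,,
\end{equation}
with the $q_j$ conserved at every tree and the $k_i$ held fixed. The cut is
a rational function of $z$. As in ref.~\cite{EHPT}, there are three cases
to distinguish.
\begin{itemize}
\item A shift is {\it orthogonal} if $q_i\cdot q_j=0$ for all $i,j$.
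\item An orthogonal shift is {\it chiral} if the $k_i$ and $q_j$ are four
dimensional and all $q_j$ share one generic antiholomorphic spinor
$\tilde\chi$, with $l_j|\tilde\chi]\ne0$. For four-dimensional $l_j$ it reads
$\tilde\lambda_j\to\tilde\lambda_j+zw_j\tilde\chi$.
\item A shift is {\it wide-angle} if all $q_j$ are nonzero and some
$q_i\cdot q_j\ne0$. On the multiparticle cut this requires $m\ge4$.
\end{itemize}

Call a factorization channel of a tree {\it mixed} if it has cut lines on
both sides. The remaining channels are the $s_I$ with $I\subseteq E$, which
do not depend on $z$. We always take the shift to be {\it nondegenerate},
meaning that every mixed invariant grows as fast as the type of shift
allows. For orthogonal shifts this growth is linear. For wide-angle shifts
it is quadratic when both sides contain at least two cut lines, and linear
otherwise.

We will use a simple continuity property. Suppose that the poles in $z$
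stay bounded along a family of kinematics. The coefficients of the
expansion at $z=\infty$ are then contour integrals over a fixed circle, so
a bound $O(z^p)$ passes to limits of the family.

\section{On-shell methods}

\subsection{Tree amplitudes and supercharges}
\label{InputSection}

We first collect the standard facts that we need. Each nonzero null
momentum $p$ carries 256 states, for which we choose bases that are locally
analytic in $p$. The 32 supercharges are labeled by two sixteen-component
spinors $\zeta^1,\zeta^2$. On these states they obey, up to normalization,
\begin{equation}
\{Q_\zeta,Q_{\zeta'}\}=\zeta^1 p\!\!\!/\,\zeta'^1+\zeta^2 p\!\!\!/\,\zeta'^2\,.
\label{Algebra}
\end{equation}
This form has rank 16. Its kernel $K(p)$, defined by $p\!\!\!/\,\zeta=0$, acts
as zero. The gamma-matrix algebra implies that $K(p)\cap K(p')=0$ when
$p\cdot p'\ne0$. For $r\le3$ independent, mutually orthogonal null vectors,
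the common kernel has dimension $16/2^r$ in each of the two spinors. It is
contained in $K(p)$ for every $p$ in their span.

Tree amplitudes are Lorentz covariant, have mass dimension two, and are
annihilated by the sum of the supercharges of their legs. Their only
singularities come from Feynman propagators, and on each pole they
factorize. When one momentum in a three-point amplitude is scaled to zero,
only the graviton continues to couple. Its coupling to a line of momentum
$p$ is $\pol_{\mu\nu}p^\mu p^\nu$ times the identity on the states of that
line. This gives Weinberg's soft factor~\cite{Weinberg}: as the momentum $k$
of a graviton tends to zero,
\begin{equation}
M(k,p_1,\ldots,p_r)\to S(k)\,M(p_1,\ldots,p_r)\,,\qquad
S(k)=\sum_j\frac{\pol_{\mu\nu}\,p_j^\mu p_j^\nu}{p_j\cdot k}\,.
\label{Soft}
\end{equation}

If $p\cdot p'\ne0$, the $2^{16}$ two-particle states form the irreducible
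module of a Clifford algebra with 32 generators. By Schur's lemma there is
then a single four-point supersymmetry invariant. Every four-point cut
therefore has the form
\begin{equation}
C=\K\,F\,,\qquad \K=s_{12}s_{23}s_{13}\,M_4^{\rm tree}\,,
\label{FourPointForm}
\end{equation}
with $F$ a scalar function. We normalize
$\K(1^-,2^-,3^+,4^+)=\ab12^4\sq34^4$.

\subsection{Extracting supercharges from a cut}

Our main tool writes a cut as a product of external supercharges acting
on a modified cut. It is an on-shell counterpart of the counting of
fermionic zero modes in worldline formalisms~\cite{BG}. Related uses of
supersymmetry in state sums and at large $z$ appear in
refs.~\cite{AHCK,Supersum}.

Let $X$ be an operator on the states of the cut lines, and let $C[X]$ be the
cut with $X$ inserted into the state sum. That sum is a supertrace. Adding
the Ward identities of all trees and using its cyclicity gives
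\begin{equation}
Q\,C[X]=\pm\,C\bigl[\,[Q,X\}\,\bigr]\,.
\label{Ward}
\end{equation}
On the left $Q$ acts on the external legs, and inside the graded commutator
it acts on the cut lines. The supercharges on the left anticommute with
each other, because the external momenta sum to zero.

Suppose that $Q_1,\ldots,Q_r$ are linearly independent modulo $K(l_*)$ for
some cut line $l_*$. By \eqn{Algebra} there are supercharges $R^b$, taken to
act on that line alone, with $\{Q_a,R^b\}=\delta_a^b$. A graded commutator
with $Q_a$ removes $R^a$ from a product. Iterating \eqn{Ward} gives
\begin{equation}
C=\pm\,Q_1\cdots Q_r\,C[R^1\cdots R^r]\,.
\label{OneLine}
\end{equation}
The $R^b$ can be chosen analytic in $l_*$ wherever the independence holds.
Equation~(\ref{Ward}) also shows that
\begin{equation}
Q\,C[R^1\cdots R^r]=0\qquad\text{for } Q\in K(l_*)\,.
\label{KernelWard}
\end{equation}

With two lines we can extract all 32 supercharges. Let $l_1\cdot l_2\ne0$,
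and let $X$ act on these two lines. By irreducibility, $X$ is a polynomial
in 32 orthonormal Clifford generators. Taking graded commutators with all
of them kills every monomial except the top one, which is also the only
monomial with nonzero supertrace. Changing to a fixed basis of
supercharges produces the square root of the determinant of the form
(\ref{Algebra}) at $p=l_1+l_2$. This is proportional to $(l_1\cdot l_2)^8$.
Hence
\begin{equation}
Q_1\cdots Q_{32}\,C[X]=\gamma\,(l_1\cdot l_2)^8\,({\rm Str}\,X)\;C\,,
\label{TwoLines}
\end{equation}
where $\gamma$ is a nonzero number.

\subsection{Behavior of tree amplitudes under chiral shifts}
\label{TreeSection}

A large chiral shift of the cut lines is equivalent to a collinear limit of
the external legs. To see this, write a vector as $p=(u,v,\mu)$. The spinors
$u,v$ are the columns of $p_{\alpha\dot\alpha}$, and $\mu$ collects the extra
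components, so that $p^2=\ab uv-\mu^2$. Choose the frame
$\tilde\chi=(1,0)$. The condition $q_j\cdot l_j=0$ then gives
$q_j=(w_jv_j,0,0)$ for some numbers $w_j$. For four-dimensional null
vectors we normalize
\begin{equation}
\lambda=v\,,\qquad \tilde\lambda=(a,1)\,.
\label{Normalization}
\end{equation}
For a set of legs we write $v_I=\sum_{i\in I}v_i$. Genericity ensures that
$\ab{v_I}{v_J}\ne0$ for disjoint nonempty $I,J\subset E$.

The coefficient of $z$ in a channel $J$ is $\sum_{j\in J}w_j\ab{v_j}{v_J}$,
with $w_j=0$ on external legs. On a multiparticle cut with $m\ge3$, one side
of every mixed channel omits two cut lines. These can be used to solve the
conservation conditions, leaving the $w_j,v_j$ on that side free. A generic
chiral shift of this cut is therefore nondegenerate.

Now set $\eps=1/z$ and apply to all momenta the map
$(u,v,\mu)\to(\eps u,v,\sqrt\eps\,\mu)$. It is a complex boost combined with a
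dilatation by $\sqrt\eps$. Denoting the results by hats, we have
\begin{equation}
\hat l_j=(w_jv_j+\eps u_j,\;v_j,\;\sqrt\eps\,\mu_j)\,,\qquad
\hat k_i=(\eps a_iv_i,\;v_i,\;0)\,.
\label{Hatted}
\end{equation}
All momenta have finite nonzero limits as $\eps\to0$, and so do all mixed
invariants. Only the invariants $\hat s_I=\eps s_I$ become small.

For the external states we use Grassmann variables $\eta_i^A$,
$A=1,\ldots,8$, where a monomial of degree $r$ in $\eta_i$ describes helicity
$2-r/2$. We consider the sector of degree $n_-$ in each $\eta^A$, and set
$n_+=n-n_-$. It contains the graviton amplitudes with $n_\pm$ helicities of
each sign. The dilatation multiplies each tree by $\eps$. Restoring the
normalization (\ref{Normalization}) gives a factor $\eps^{h/2}$ for each
external leg of helicity $h$. Thus
\begin{equation}
C(z)=z^{\,V+n_+-n_-}\,\hat C(\eps)\,.
\label{Rescale}
\end{equation}
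For a single tree this is the homogeneity that governs all-line
shifts~\cite{CEK,LT}.

The singularity at $\eps=0$ is limited by the external states. Fix an index
$A$, and take a component of a tree in which $d$ of the legs in $E$ carry
$\eta^A$. The states of the cut lines are arbitrary. We claim that
\begin{equation}
\hat M=O(\eps^{-d})\,.
\label{TreeBound}
\end{equation}

To prove this, let the legs in $E$ have $\tilde\lambda_i=(x_i,1)$ with
independent small $x_i$. We show by induction on $|E|$ that the expansion of
$M$ in homogeneous functions of $x$ has no term of degree below $-d$. Setting
$x_i=\eps a_i$ then gives \eqn{TreeBound}. For $|E|\le1$ every channel is
mixed, so $M$ is analytic and the claim holds.

Let $|E|\ge2$. The limiting cut momenta are not all proportional. If they
were, they would be proportional to $(0,v_E,0)$, and the mixed invariants
$\hat l_j\cdot\hat k_i$ would tend to zero. We can therefore solve momentum
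conservation for the cut momenta and use local coordinates $(x,y)$, where $y$
describes their remaining freedom. Then
\begin{equation}
M=\frac{N(x,y)}{\prod_{I\subseteq E,\,|I|\ge2}s_I(x)}\,,\qquad
s_I(x)=\sum_{i\in I}x_i\ab{v_i}{v_I}\,,
\end{equation}
with $N$ analytic. No two of the linear forms $s_I$ are proportional, since
$s_I$ involves exactly the $x_i$ with $i\in I$.

Suppose that the expansion at fixed $y$ has a nonzero term of degree
$-p<0$. This term is not a polynomial, so it has a simple pole on some
hyperplane $s_I=0$. Its residue has degree $1-p$, and it is a term in the
expansion of
\begin{equation}
\sum_{\rm states}M(I,-P)\;M(P,E\setminus I,\text{cut lines})\,.
\label{Residue}
\end{equation}
Here $P$ is four dimensional, with $\lambda_P=v_I$ and
$\tilde\lambda_P=(x_P,1)$, where $x_P$ is linear in $x$.

The first factor is a four-dimensional amplitude with $r=|I|+1$ legs. Let
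$d'$ of them carry $\eta^A$. By $SU(8)$ invariance it lies in the sector
$n_-=d'$, so it is homogeneous in $x$ of degree $r-2d'+1$. It vanishes unless
$d'\le r-1$, so this degree is at least $2-d'$. The line $P$ carries $\eta^A$
in exactly one of the two factors. Hence $d-d'+1$ of the legs
$P,\,E\setminus I$ carry it in the second factor. By induction, that factor
has no terms of degree below $-(d-d'+1)$. Adding the degrees gives
$1-p\ge1-d$, which completes the proof.

Multiplying the bounds for all trees gives the form we need. For any
insertion $X$ that is finite at $\eps=0$, and for any one index $A$,
\begin{equation}
\hat C[X]\Big|_{\text{degree $d$ in }\eta^A}=O(\eps^{-d})\,.
\label{CutBound}
\end{equation}

\section{Ultraviolet properties of $\NeqEight$ supergravity cuts}

\subsection{Cancellations under chiral shifts to all loop orders}
\label{ChiralSection}

Consider any generalized cut under a chiral shift. Suppose that
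\begin{equation}
q_*\cdot k_E\ne0
\label{Condition}
\end{equation}
for some cut line $l_*$ and some tree with external legs $E$. We show that
\begin{equation}
C=O(z^{\,n_++V-9})\,.
\label{ChiralBound}
\end{equation}
On a multiparticle cut with $m\ge3$, the line $l_*$ together with $E$ forms
a mixed channel, so \eqn{Condition} holds automatically. Setting $V=2$ gives
the upper bound in \eqn{Main}.

On the rescaled external legs the supercharges are
\begin{equation}
Q^A_\alpha=\sum_i v_{i\alpha}\,\eta_i^A\,,\qquad
\tilde Q_{A\dot1}=\eps\sum_i a_i\frac{\partial}{\partial\eta_i^A}\,,\qquad
\tilde Q_{A\dot2}=\sum_i\frac{\partial}{\partial\eta_i^A}\,.
\end{equation}
Since $2q_*\cdot k_E=w_*\ab{v_*}{v_E}$, both $w_*$ and $\ab{v_*}{v_E}$ are
nonzero. At $\eps=0$ the line $\hat l_*$ is four dimensional, with spinors
$v_*$ and $(w_*,1)$. Choose $\xi$ with $\ab\xi{v_*}\ne0$. The sixteen
supercharges $\tilde Q_{A\dot1}$ and $\ab\xi{Q^A}$ act on this line as
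$w_*\,\partial/\partial\eta_*^A$ and $\ab\xi{v_*}\eta_*^A$. They are thus
independent modulo $K(\hat l_*)$ for small $\eps$, and \eqn{OneLine} gives
\begin{equation}
\hat C=\pm\prod_{A=1}^8\tilde Q_{A\dot1}\ab\xi{Q^A}\;Y\,,\qquad
Y=\hat C[R^1\cdots R^{16}]\,,
\end{equation}
with an insertion that is finite at $\eps=0$. The operator acting on $Y$
preserves the degree in each $\eta^A$ and carries a factor $\eps^8$. By
\eqn{CutBound}, $\hat C=O(\eps^{8-n_-})$, and so
\begin{equation}
C=O(z^{\,n_++V-8})\,.
\label{WeakBound}
\end{equation}

To gain the last power, let $Y_0$ be the coefficient of $\eps^{-n_-}$ in the
part of $Y$ that has degree $n_-$ in every $\eta^A$. We show that $Y_0$
obeys two incompatible Ward identities.

First, let ${\cal D}=\sum_{i\in E}\partial/\partial\eta_i^1$. The
$\tilde Q_{1\dot2}$ Ward identity of the single tree containing $E$ moves
${\cal D}$ onto the cut lines of that tree. So ${\cal D}Y$ is again a sum of
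cuts with finite insertions. By \eqn{CutBound}, its part of degree $n_--1$
in $\eta^1$ is $O(\eps^{1-n_-})$. Therefore
\begin{equation}
{\cal D}\,Y_0=0\,.
\label{FirstIdentity}
\end{equation}

Second, $\ab{v_*}{Q^1}$ belongs to $K(\hat l_*)$ at $\eps=0$. The kernel has
constant dimension, so for small $\eps$ it contains a supercharge
$\ab{v_*}{Q^1}+O(\sqrt\eps)$. This annihilates $Y$, by \eqn{KernelWard}.
Project that equation onto the degrees $(n_-+1,n_-,\ldots,n_-)$. Each
supercharge changes one degree by one unit, so every contributing part of
$Y$ has degree $n_-$ in at least six of the $\eta^A$. All these parts are
$O(\eps^{-n_-})$. The $O(\sqrt\eps)$ correction then drops out at leading
order, leaving
\begin{equation}
\ab{v_*}{Q^1}\,Y_0=0\,.
\label{SecondIdentity}
\end{equation}

The operators in eqs.~(\ref{FirstIdentity}) and (\ref{SecondIdentity}) have
anticommutator $\ab{v_*}{v_E}\ne0$. Hence $Y_0=0$, and the leading term
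allowed by \eqn{WeakBound} is absent. Since $C$ is rational in $z$, the
exponent drops by a full unit. This proves \eqn{ChiralBound}.

The condition (\ref{Condition}) cannot be omitted. It fails on the one-loop
two-particle cut, which admits chiral shifts when $\mu\ne0$. At four points
the sum of box integrals~\cite{BDDPR} gives
$F\propto s_{12}^2/\prod_{i=1}^4(l_1\cdot k_i)\sim z^{-4}$, which saturates
\eqn{WeakBound}.

The same proof applies to two other classes of theories. The
four-dimensional cuts of pure supergravity with ${\cal N}\ge1$
supersymmetries follow by restricting the state sums. Only ${\cal N}$ factors
of $\eps$ are then extracted, and graviton cuts obey
$C=O(z^{\,n_++V-1-{\cal N}})$. In $\NeqFour$ super-Yang-Mills theory an
$r$-point tree has dimension $4-r$. The first factor in \eqn{Residue} then has
degree exactly $2-d'$, so \eqn{TreeBound} is unchanged. For the multiparticle
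cut the exponent in \eqn{Rescale} becomes $3-L-n_-$, and four factors of
$\eps$ are extracted. The result is $C=O(z^{-L-2})$ for $L\ge2$ at every
multiplicity, in agreement with the four-point results of ref.~\cite{EHPT}.

\subsection{Orthogonal shifts in ten dimensions}
\label{OrthogonalSection}

We next show that the four-point multiparticle cut obeys $F=O(z^{-4})$ under
any orthogonal shift, for all $m\ge3$. Legs $1,2$ belong to $M_L$ and legs
$3,4$ to $M_R$.

Split $\mathbb C^{10}=W\oplus W'$ into two totally null five-planes, with all
$q_j\in W$, and write $p=u+v$ accordingly. The map $u\to\eps u$ is again a
boost combined with a dilatation by $\sqrt\eps$. Since $F$ has mass dimension
$-4$,
\begin{equation}
\hat l_j=q_j+\eps u_j+v_j\,,\qquad \hat k_i=\eps u_i+v_i\,,\qquad
F(z)=\eps^2\hat F(\eps)\,.
\label{TenRescale}
\end{equation}
In the rest of this subsection $v_1,\ldots,v_4$ refer to the external legs.
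We may assume that $v_1,v_2,v_3$ are independent. The other cases follow by
continuity, on varying $k_1$ and $k_3$ at fixed $k_1+k_2$.

Let $Q_1,\ldots,Q_4$ span the common kernel of all four $v_i$. Choose two more
supercharges outside this span. Take $Q_5\in K(v_1)\cap K(v_2)$ from the first
ten-dimensional spinor, and $Q_6\in K(v_3)\cap K(v_4)$ from the second. These
two anticommute on every leg. All six are independent and lie in $K(P)$,
where $P=v_1+v_2$. At $\eps=0$ we have
$\hat l_1\cdot P=q_1\cdot(k_1+k_2)\ne0$, so the six are independent modulo
$K(\hat l_1)$. Equation~(\ref{OneLine}) gives
\begin{equation}
\hat C=\pm\,Q_1Q_2Q_3Q_4\;Q_5Q_6\,\hat C[X]\,,
\end{equation}
with $X$ finite at $\eps=0$. Each of $Q_1,\ldots,Q_4$ is $O(\eps)$ on the
external legs.

Write $Q=Q^L+Q^R$ for the parts acting on legs $1,2$ and on legs $3,4$. The
tree $\hat M_L$ has at most a simple pole in $\eps$, coming from $\hat s_{12}$.
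Its residue depends on the states of legs $1,2$ only through $M_3(1,2,-P)$.
For $Q\in K(P)$, the three-point Ward identity shows that $Q^L$ annihilates
this residue. The same holds on the right, so
\begin{equation}
Q^L_{5}\hat M_L\,,\quad Q^L_{6}\hat M_L\,,\quad
Q^R_{5}\hat M_R\,,\quad Q^R_{6}\hat M_R\quad\text{are all }O(1)\,.
\end{equation}
Moreover $Q_5^L$ and $Q_6^R$ are themselves $O(\eps)$. When $Q_5$ and $Q_6$ act
on different trees, the product is therefore finite. When they act on the same
tree they make it $O(\eps)$, which compensates the pole of the other tree.
Hence $Q_5Q_6\hat C[X]=O(1)$ and $\hat C=O(\eps^4)$.

It remains to divide by $\hat\K$. For graviton polarizations $e_i^\mu e_i^\nu$,
$\K$ is proportional to the square of the open-string kinematic
factor~\cite{GSW}. Every term of that factor contains a Mandelstam invariant
and a product $e_i\cdot e_j$. If only $e_1\cdot e_2$ is nonzero, it is
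proportional to
\begin{equation}
e_1\cdot e_2\,\bigl(s_{23}\;e_3\cdot k_1\;e_4\cdot k_2
+s_{13}\;e_3\cdot k_2\;e_4\cdot k_1\bigr)\,.
\end{equation}
Extend $v_1,v_2,v_3$ by $f,f'$ to a basis of $W'$, and denote the dual basis of
$W$ by asterisks. At $\eps=0$ choose $e_1=f^*$, $e_2=f$, $e_3=v_1^*$ and
$e_4=v_2^*-v_3^*$. These are null and transverse, and the kinematic factor
becomes $\eps s_{23}+O(\eps^2)$. This component of $\hat\K$ is thus exactly of
order $\eps^2$. It follows that $\hat F=O(\eps^2)$, and \eqn{TenRescale} gives
$F=O(z^{-4})$.

\subsection{Saturation of the bounds}

We now show that the chiral and orthogonal exponents cannot be lowered on any
multiparticle cut. We start from two loops and four points, then add loops,
and finally add external legs. For chiral shifts it suffices to use
four-dimensional loop momenta.

\paragraph{Two loops.}
For orthogonal shifts in general dimension, the three-particle cut of the
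two-loop four-point amplitude falls exactly as $z^{-4}$
(ref.~\cite{EHPT}, table~1). For chiral shifts we use the five-graviton
amplitude with negative helicities $a,b$~\cite{BGK}. Up to a constant phase it
is $\ab ab^8\,T/N$, where
\begin{equation}
T=\sq12\ab23\sq34\ab41-\ab12\sq23\ab34\sq41\,,\qquad N=\prod_{i<j}\ab ij\,.
\end{equation}
Let $\bar N$ be the same product with square brackets. The cut has two
contributions, in which one tree is maximally helicity violating (MHV) and the
other is its conjugate. Each is separately proportional to $\K$. The first can
be evaluated on $(1^-,2^-,3^+,4^+)$ and the second on $(1^+,2^+,3^-,4^-)$, where
a single graviton configuration crosses the cut. Up to a constant phase in each
term,
\begin{equation}
C(1^-,2^-,3^+,4^+)=\ab12^8\,T_LT_R
\biggl(\frac{\sq34^8}{N_L\bar N_R}+\frac{\sq12^8}{\bar N_LN_R}\biggr)\,.
\end{equation}
At large $z$ we have $T_L\to\pm z^2w_1w_2\ab12\ab{l_1}{l_2}$ and
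$\bar N_L\to\pm z^9\sq12\prod_jw_j^2\prod_{i<j}(w_i-w_j)$, and similarly on the
right. Apart from a common nonzero factor and phases, the two contributions to
the coefficient of $z^{-5}$ are
\begin{equation}
\frac{\sq34^7}{\ab12\prod_{j}\ab1{l_j}\ab2{l_j}}
\qquad\text{and}\qquad
\frac{\sq12^7}{\ab34\prod_{j}\ab3{l_j}\ab4{l_j}}\,.
\end{equation}
They have different poles and cannot cancel.

\paragraph{Adding a loop.}
This step is a soft version of the rung rule~\cite{BRY,BDDPR}. Regard the
rescaled four-point cut $\hat C_m$ as a function of $\eps$ and of null momenta
$\hat l_j$ obeying momentum conservation. Set $\nu=7$ in the chiral case. In
the orthogonal case set $\nu=4$ and use the polarizations of
\sect{OrthogonalSection}. A generic configuration at $\eps=0$ is the endpoint
of a shift, because the conditions on the $u_j$ are linear and of maximal rank.
Our bounds therefore say that $G_m=\eps^{-\nu}\hat C_m$ is analytic at $\eps=0$
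wherever the mixed invariants are nonzero. We must show that it does not vanish
identically there.

Suppose that $G_m\ne0$ at such a point, with $m\ge3$. Add a cut line of
momentum $\alpha r$, with $r$ null and $\alpha$ small, and define
\begin{equation}
x=r\cdot\hat l_1\,,\qquad y=r\cdot\hat l_2\,.
\end{equation}
Since $\hat l_1\cdot\hat l_2\ne0$, we can include $x,y,\alpha,\eps$ among the
local coordinates and work near $x=y=0$.

At $\eps=0$ the other new invariants are $2\alpha\,r\cdot p$, where $p$ is one of
the $\hat l_{j\ge3}$, one of the $\hat k_i$, or $\hat k_1+\hat k_2$. Each such $p$
is null and has nonzero products with $\hat l_1$ and $\hat l_2$. Its component
transverse to these two vectors thus has nonzero square. Hence $r\cdot p\ne0$ for
either transverse null direction in four dimensions, and for a generic one in
ten. For small $\alpha\ne0$, the only singularities of $\hat C_{m+1}$ near this
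point are at $x=0$, $y=0$ and $\eps=0$.

No tree diagram has poles in both $x$ and $y$. The coefficient of $1/(xy)$ in
the Laurent expansion of $\hat C_{m+1}$ therefore comes from one pole in each
tree. It is built from three-point amplitudes and trees with $m$ cut lines.
After multiplication by $\alpha^2\eps^2$ it is analytic in $\sqrt\alpha$ and
$\eps$ down to $\alpha=0$. There only gravitons contribute on the new line, and
their polarization sum gives $(\hat l_1\cdot\hat l_2)^2$. The two ways of
assigning the poles to the trees contribute equally. Thus
\begin{equation}
\lim_{\alpha\to0}\;\alpha^2\,\hat C_{m+1}\Big|_{1/(xy)}
\;\propto\;(\hat l_1\cdot\hat l_2)^2\,\hat C_m\,,
\end{equation}
with a nonzero numerical constant. If $\hat C_{m+1}$ were divisible by
$\eps^{\nu+1}$, then $\hat C_m$ would be too, contrary to assumption. This
establishes the first two lines of \eqn{MainFour} for all $L\ge2$.

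\paragraph{Adding a leg.}
Return to the unscaled chiral shift. Add an external graviton of momentum
$\delta\,k_s$ to either tree, deforming the other data analytically in $\delta$.
The poles in $z$ stay bounded as $\delta\to0$. Indeed, each mixed invariant
either tends to a mixed invariant of the original cut or equals
$2\delta\,k_s\cdot l_j(z)$. By \eqn{Soft}, $\delta\,C_{n+1}\to S^\pm C_n$, where
up to constant factors
\begin{equation}
S^+=\sum_i\frac{a_s-a_i-zw_i}{\ab si}\,\frac{\ab i\xi^2}{\ab s\xi^2}\,,\qquad
S^-=\sum_i\frac{\ab si}{a_s-a_i-zw_i}\,.
\end{equation}
The sums run over the other legs of that tree, and $\xi$ is a reference spinor.
The coefficient of $z$ in $S^+$ is nonzero, since it has poles at
$\ab s{l_j}=0$. The factor $S^-$ tends to $\sum_{i\in E}\ab si/(a_s-a_i)\ne0$. By
continuity, the exponent rises by at least one when we add a positive helicity,
and does not fall when we add a negative one.

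Finally, take any graviton amplitude with $n_\pm\ge2$, and a channel with at
least two external legs on each side. Select two legs on each side. Some
selection contains at least two negative helicities, and some contains at most
two. Replacing one leg at a time, we find a selection with exactly two.
Starting from these four legs and adding the others gives an exponent of at
least $-5+(n_+-2)$. Together with \eqn{ChiralBound}, this proves \eqn{Main}.

\subsection{Factorization at infinity for wide-angle shifts}

Wide-angle shifts are the closest to the region that controls overall
divergences, because products of loop momenta grow as $z^2$. We show that any
generalized cut, in any dimension up to ten, obeys
\begin{equation}
C=O(z^{\,2V+n-16})\,.
\label{WideBound}
\end{equation}

This time we use a pure dilatation, $\hat l_j=q_j+\eps l_j$ and
$\hat k_i=\eps k_i$, so that $C=z^{2V}\hat C$. The external legs become soft, and
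every supercharge acting on them carries a factor $\sqrt\eps$. Label the lines so
that $q_1\cdot q_2\ne0$, and let $X$ project lines $1,2$ onto one two-graviton
state. Then ${\rm Str}\,X=1$, and \eqn{TwoLines} gives
\begin{equation}
C=\frac{z^{2V-16}}{\gamma\,(\hat l_1\cdot\hat l_2)^8}\;
Q_1\cdots Q_{32}\,\hat C[X]\,,
\label{WideFormula}
\end{equation}
where the $Q_a$ are now built from the unscaled $k_i$.

Consider a Feynman diagram for one of the trees. The paths between its cut lines
form a skeleton, to which subtrees containing only soft legs are attached. By
dimensional analysis each soft subtree, including its last propagator, scales as
$\eps^0$ if it is bosonic and as $\eps^{1/2}$ if it is fermionic. A skeleton
propagator is $O(1/\eps)$ if it separates a single cut line from the others, and
is finite otherwise. Each singular propagator requires its own soft attachment.
The tree is therefore $O(\eps^{-|E|})$. Hence $\hat C[X]=O(\eps^{-n})$, which
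proves \eqn{WideBound}.

On a maximal cut the trees have no propagators, and the same argument gives
$O(z^{2V-16})$. With $V=2L-2+n$ vertices and $3L-3+n$ propagators, a numerator of
this degree corresponds to the finiteness bound $D<2+14/L$ of ref.~\cite{BG}.

For the four-point multiparticle cut we can find the leading term. The maximal
singularity arises when each external leg attaches to a cut line through its own
cubic vertex. These are the diagrams that sum to a product of soft
factors~\cite{Weinberg}. Up to a constant,
\begin{equation}
\hat C[X]\to\eps^{-4}\,\sigma(q)\prod_{i=1}^4\pol_{i\,\mu\nu}h_i^{\mu\nu}\,,
\qquad
h_i^{\mu\nu}=\sum_{j=1}^m\frac{q_j^\mu q_j^\nu}{q_j\cdot k_i}\,,
\label{MultiSoft}
\end{equation}
where
\begin{equation}
\sigma(q)=\sum_{\text{states of }3,\ldots,m}
M_m(q_1,\ldots,q_m)\,M_m(-q_1,\ldots,-q_m)\,.
\end{equation}
Each $h_i$ is symmetric, traceless and transverse to $k_i$, so it is itself a
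graviton polarization.

We still need the action of $Q_1\cdots Q_{32}$ on a function $\psi$ of the four
external states. The result is annihilated by all supercharges, so it is a
multiple of $\K$. The multiple is linear in $\psi$ and vanishes on every $Q\psi$.
It is therefore an invariant of the dual states, again proportional to $\K$.
Thus
\begin{equation}
Q_1\cdots Q_{32}\,\psi\;\propto\;\K(\psi)\,\K\,.
\label{Projector}
\end{equation}
The constant of proportionality does not depend on the kinematics. To see this,
place the $k_i$ in four dimensions and take $\psi=\prod_A\eta_1^A\eta_2^A$. Both
sides then equal $\sq12^8\,\delta^{16}(\sum_i\lambda_i\eta_i)$ up to numerical
factors. Combining eqs.~(\ref{WideFormula}), (\ref{MultiSoft}) and
(\ref{Projector}), we obtain
\begin{equation}
F=\frac{\gamma'}{z^8}\;\frac{\sigma(q)}{(q_1\cdot q_2)^8}\;
\K(h_1,h_2,h_3,h_4)+O(z^{-9})\,,
\label{Factorization}
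\end{equation}
with $\gamma'$ a nonzero number. The leading coefficient is a squared
$(L+1)$-point tree amplitude, multiplied by the $R^4$ tensor evaluated on the
soft gravitational field of that scattering process.

Neither factor vanishes in four dimensions. For real $2\to m-2$ kinematics,
$\sigma$ is, up to a phase, an ordinary sum of squared moduli that includes a
nonzero MHV amplitude. For the other factor we have
\begin{equation}
\K(h_1,h_2,h_3,h_4)\propto\sum_{a<b}\ab ab^4\sq cd^4\;
S^+(k_a)S^+(k_b)S^-(k_c)S^-(k_d)\,,
\end{equation}
where $c,d$ are the remaining two legs and the soft factors are built from the
$q_j$. Only the term $(a,b)=(1,2)$ has poles at both $\ab1{q_1}=0$ and
$\ab2{q_2}=0$, so the sum is not identically zero. Any generic set
$q_j=\lambda_j\tilde\lambda_j$ does define a shift: take $l_j=\lambda_j\tilde\rho_j$
and solve momentum conservation for the $\tilde\rho_j$. This proves the last line
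of \eqn{MainFour} for all $L\ge3$, already in four dimensions.

\section{Conclusions}

We have obtained the large-$z$ exponents of the multiparticle cuts of $\NeqEight$
supergravity at all loop orders. For chiral shifts the result covers every
multiplicity and channel. All loop momenta become large together, so the
argument does not rely on isolating a one-loop subamplitude.

The derivation identifies the origin of the four-dimensional cancellation of
refs.~\cite{HT,EHPT}. A chiral shift makes the external legs collinear, so that
eight supercharges act on them with a factor $1/z$. Two Ward identities then
remove the leading collinear pole. The external momenta and the shift vectors
must be four dimensional, but the loop momenta need not be. Since no new symmetry
enters, this cancellation is not by itself evidence for one.

The exponents also show where the cancellations stop. Chiral cuts fail to vanish
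at infinity once $n_+\ge7$, at every order beyond one loop. A growth with
multiplicity was seen earlier in two-loop residues at infinity~\cite{BHT}. At
four points the chiral exponent equals the super-Yang-Mills bound $-L-2$ at three
loops and exceeds it at all higher orders. In wide-angle directions, the term
allowed by $D^8R^4$ power counting is present in four dimensions for every
$L\ge3$.

Any further four-dimensional cancellation at seven loops is therefore invisible
in the wide-angle scaling of this cut. It could still occur upon integration, as
happens for known enhanced cancellations~\cite{Integrals}. Whether it does
remains open. Equation~(\ref{Factorization}) may help with this question, because
it separates the dependence on the external momenta from a tree-level cross
section.

\end{document}
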